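\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}[1]{\overline{#1}}
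\DeclareMathOperator{\Pred}{Pred}
\DeclareMathOperator*{\Lim}{Lim}

\title{Kuhn's Equivalence Theorem and its Converse\\
for Games in Product Form\\ with Arbitrarily Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heymann, De Lara and Chancelier proved Kuhn's theorem for games in product form
when the player has finitely many agents, with countably generated information.
We prove it for any set of agents and any information $\sigma$-fields, the order
of moves being allowed to depend on the play. Under countability conditions that
hold in their setting, one behavioral strategy works against all opponents at
once. For a fixed order of moves this remains true up to length~$\omega_1$, and
can fail at length $\omega_1+1$. Finally, on Borel spaces with countably
generated information, we show that perfect recall is also necessary, in its
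$\sigma$-field form and with no causality assumption.
\end{abstract}

\noindent\textbf{Keywords.} Games in product form, Kuhn's theorem, perfect
recall, behavioral strategies, transfinite games.

\section{Introduction}

Kuhn showed in 1953 that, on a finite game tree, a player with perfect recall
can replace a lottery over complete plans by independent lotteries, one for each
decision~\cite{Kuhn}. Aumann extended this to Borel action sets and to a
sequence of moves made in a fixed order~\cite{Aumann}, and Schwarz studied the
converse in that setting~\cite{Schwarz}. Measurable game trees in discrete time
are treated in \cite[Chap.~II]{MSZ}. More recent variants concern stopping times
in continuous time~\cite{ShmayaSolan}, finite memory~\cite{MainRandour} and
unawareness~\cite{FooSchipper}.

The intrinsic model of Witsenhausen~\cite{Witsenhausen} has neither a tree nor a
clock. Each decision is taken by an agent whose information is a $\sigma$-field
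over a product set, and the outcome is the solution of a fixed point equation.
On this model Heymann, De Lara and Chancelier~\cite{HDC} built their \emph{games
in product form}, or W-games, and proved a Kuhn theorem in which the order of
moves may depend on the play. Theirs is the work closest to ours and, as far as
we know, the best result available for W-games. It has three limitations. The
player has finitely many agents. The behavioral strategy depends on the
opponents' strategies and on the law of Nature. The converse assumes that the
agents are causally ordered, and gives recall only in a weakened form, without
measurability.

We address these three points.
\begin{itemize}
\item Theorem~\ref{th:main} gives the conclusion of the main theorem
of~\cite{HDC} for a set of agents of any cardinality, any information fields and
any measurable space of states of Nature.
\item Theorem~\ref{th:uniform} gives a behavioral strategy that depends on the
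mixed strategy alone, under conditions that allow transfinite, play-dependent
orders. Proposition~\ref{pr:sharp} shows that some condition is needed.
\item Theorem~\ref{th:converse} shows that, on Borel spaces with countably
generated information, perfect recall is \emph{equivalent} to Kuhn's property.
The order of the agents is part of the conclusion.
\end{itemize}
The proof in~\cite{HDC} replaces the agents' strategies one at a time, starting
from the last agent. We use a coupling instead. From a play of the mixed
strategy we extract one random number per agent, in such a way that these
numbers are independent and make the behavioral strategy produce the very same
play.

Sect.~\ref{sec:games} recalls the model. Sect.~\ref{sec:kuhn} defines perfect
recall for an arbitrary set of agents and states the results, which are proved
in Sect.~\ref{sec:proofs}.

\section{Games in product form}\label{sec:games}

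The model and the strategies recalled in \S\ref{ss:model} and
\S\ref{ss:strategies} are those of~\cite{HDC}; we leave out preferences, which
play no role. A \emph{Borel space} is a standard Borel space, \emph{countable}
includes finite, and $\omega_1$ is the first uncountable ordinal.

\subsection{W-games and playability}\label{ss:model}

A \emph{W-game} has a set $\bA$ of agents, partitioned into sets
$(\bA^q)_{q\in P}$ indexed by the players, a nonempty measurable space
$(\Omega,\cF)$ of states of Nature, and a nonempty measurable space
$(\bU_a,\cU_a)$ of actions for each agent. The \emph{configurations}
$h=(h_\emptyset,(h_a)_{a\in\bA})$ form the space
\[
\bH=\Omega\times\prod_{a\in\bA}\bU_a,\qquad
\cH=\cF\otimes\bigotimes_{a\in\bA}\cU_a .
\]
Each agent $a$ has an \emph{information field}, which is a sub-$\sigma$-field
$\cI_a\subset\cH$. We also regard $\cU_a$ as a subfield of $\cH$, and we write
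$h_B=(h_b)_{b\in B}$.

A \emph{pure strategy} of $a$ is an $\cI_a$-measurable mapping
$\lambda_a:\bH\to\bU_a$. It is \emph{consistent} with~$h$ if $\lambda_a(h)=h_a$.

\begin{definition}[\cite{Witsenhausen,HDC}]
A W-game is \emph{playable} if, for each profile $\lambda$ of pure strategies
and each $\omega\in\Omega$, exactly one configuration $h$ with
$h_\emptyset=\omega$ is consistent with all the $\lambda_a$. This configuration
is denoted by $S_\lambda(\omega)$.
\end{definition}

Write $h\sim_a h'$ if no set of $\cI_a$ separates $h$ from $h'$. We call agent
$a$ a \emph{conflict} between $h$ and $h'$ if
\[
h\sim_a h'\quad\text{and}\quad h_a\neq h'_a .
\]
If $\bU_a$ is a Borel space and some pure strategy of $a$ is consistent with
both $h$ and $h'$, then $a$ is not a conflict between them.

\begin{lemma}\label{le:conflict}
In a playable W-game, let $p$ be a player and let $h\neq h'$ satisfy
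$h_\emptyset=h'_\emptyset$. Suppose that each agent outside $\bA^p$ has a pure
strategy consistent with both $h$ and $h'$. Then $\bA^p$ contains a conflict
between $h$ and $h'$.
\end{lemma}

\begin{proof}
Let $a\in\bA^p$ not be a conflict. If $h_a=h'_a$, a constant strategy is
consistent with both configurations. Otherwise some $G\in\cI_a$ contains $h$ and
not $h'$, and the strategy equal to $h_a$ on $G$ and to $h'_a$ off $G$ is
consistent with both. So, if $\bA^p$ contained no conflict, one profile would
have two solutions for the same state of Nature.
\end{proof}

The lemma applies whenever $h$ and $h'$ differ only in actions of agents of~$p$.
In particular, $h\sim_a h'$ if they differ only in the action of~$a$; this is
the \emph{absence of self-information} of~\cite{HDC}. The lemma is a version of
the pairwise exclusivity property that is known for process functions in the
theory of indefinite causal order~\cite{Dourdent}.

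\subsection{Mixed and behavioral strategies}\label{ss:strategies}

For a player $q$, let $(\bW^q,\cW^q,\ell^q)$ be the product, over $a\in\bA^q$, of
copies of $[0,1]$ with its Borel field $\cB$ and Lebesgue measure. A \emph{mixed
strategy} of $q$ is a family $m^q=(m_a)_{a\in\bA^q}$ of
$\cW^q\otimes\cI_a$-measurable mappings $m_a:\bW^q\times\bH\to\bU_a$. It is
\emph{behavioral} if each $m_a(w,h)$ depends on $w$ only through $w_a$. These
are the A-mixed and A-behavioral strategies of~\cite{HDC}, modeled
on~\cite{Aumann}.

A W-game is \emph{playable and measurable} if it is playable and, for each
profile $m$ of mixed strategies, the mapping
\[
T_m:\Omega\times\prod_{q\in P}\bW^q\to\bH,\qquad
T_m(\omega,w)=S_{m(w,\cdot)}(\omega),
\]
is measurable. For a probability $\nu$ on $\Omega$, the law of $T_m$ under
$\nu\otimes\bigotimes_q\ell^q$ is denoted by $\QQ^\nu_m$.

An \emph{environment} of player $p$ is a pair $(\nu,m^{-p})$, where $m^{-p}$ is
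a profile of mixed strategies of the other players. Two mixed strategies $m^p$
and $m'^p$ are \emph{equivalent in this environment} if
\[
\QQ^\nu_{(m^p,m^{-p})}=\QQ^\nu_{(m'^p,m^{-p})} .
\]

\section{Kuhn's equivalence theorem}\label{sec:kuhn}

We define perfect recall in \S\ref{ss:recall} and state the results in
\S\ref{ss:results}. From now on we fix a player $p$ \emph{whose action spaces are
Borel spaces}. An agent with a single action has a single strategy, so we only
need to consider
\[
A=\{a\in\bA^p \mid \bU_a\text{ has at least two elements}\}.
\]

\subsection{Perfect recall with arbitrarily many agents}\label{ss:recall}

The field $\cC_a=\cU_a\vee\cI_a$ describes what agent $a$ knows and does. We ask
that, of any two agents, one always recalls the other. Which of the two it is
may depend on the configuration.

\begin{definition}\label{de:recall}
Player $p$ has \emph{perfect recall} if there are sets $\bH_{a\prec b}\subset\bH$,
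for distinct $a,b\in A$, such that $\bH_{b\prec a}=\bH\setminus\bH_{a\prec b}$ and
\begin{equation}\label{eq:recall}
\bH_{a\prec b}\cap C\in\cI_b\qquad\text{for all } C\in\cC_a .
\end{equation}
We then write $a\prec_h b$ for $h\in\bH_{a\prec b}$.
\end{definition}

It follows from~\eqref{eq:recall} that $\bH_{a\prec b}\in\cI_a\cap\cI_b$ and that
\begin{equation}\label{eq:pointwise}
a\prec_h b\ \text{ and }\ h\sim_b h'
\quad\Longrightarrow\quad
a\prec_{h'}b,\quad h\sim_a h',\quad h_a=h'_a .
\end{equation}
The definition does not require $\prec_h$ to be transitive. Playability gives
this, and more.

\begin{proposition}\label{pr:wellorder}
If the W-game is playable and $p$ has perfect recall, then $\prec_h$ is a
well-ordering of $A$ for every $h\in\bH$.
\end{proposition}

\begin{proof}
Let $B\subset A$ be nonempty, and let $h'$ differ from $h$ exactly in the actions
of the agents of~$B$. By Lemma~\ref{le:conflict}, some $c\in B$ satisfies
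$h\sim_c h'$. By~\eqref{eq:pointwise}, no $b\in B$ satisfies $b\prec_h c$. Hence
$c\prec_h b$ for all other $b\in B$. Applied to sets of three agents, this rules
out cycles of length three. So $\prec_h$ is a total order, and each nonempty
subset has a least element.
\end{proof}

Links of this kind between well-posedness and well-ordered time are known for
extensive forms; see \cite{AFR} and \cite[Theorem~2.3.14]{Rapsch}.

The definition of perfect recall in~\cite{HDC} requires $\bA^p$ to be finite. It
asks for a total order of $\bA^p$ at each configuration such that, for every list
$\kappa=(a_1,\dots,a_k)$ of distinct agents, the set $\bH_\kappa$ of
configurations whose order begins with $\kappa$ satisfies
\begin{equation}\label{eq:HDC}
\bH_\kappa\cap C\in\cI_{a_k}\qquad\text{for all }
C\in\cC_{a_1}\vee\dots\vee\cC_{a_{k-1}} .
\end{equation}

\begin{proposition}\label{pr:compare}
Let $\bA^p$ be finite. Perfect recall in the sense of~\eqref{eq:HDC} implies
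perfect recall in the sense of Definition~\ref{de:recall}. The two notions
coincide if the W-game is playable and $A=\bA^p$.
\end{proposition}

\begin{proof}
Given~\eqref{eq:HDC}, take for $\bH_{a\prec b}$ the union of the $\bH_\kappa$
over the lists that contain $a$ and end with $b$.

Conversely, use the orders of Proposition~\ref{pr:wellorder}. The set $L$ of
configurations at which the set of predecessors of $a_k$ is
$\{a_1,\dots,a_{k-1}\}$ belongs to $\cI_{a_k}$. The sets $C$ with
$L\cap C\in\cI_{a_k}$ form a $\sigma$-field. By~\eqref{eq:recall} it contains
$\cC_{a_i}$ for $i<k$, hence also $\bH_{a_i\prec a_{i+1}}$ for $i+1<k$. Since
$\bH_\kappa=L\cap\bigcap_{i+1<k}\bH_{a_i\prec a_{i+1}}$, we
get~\eqref{eq:HDC}.
\end{proof}

In a playable W-game with perfect recall, we define the \emph{possible
predecessors} and the \emph{rank} of $a\in A$ by
\[
\Pred(a)=\{b\in A\setminus\{a\}\mid \bH_{b\prec a}\neq\emptyset\},\qquad
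\rho_a(h)=\text{order type of }\{b\in A\mid b\prec_h a\}.
\]

\subsection{Main results}\label{ss:results}

\subsubsection{Sufficiency of perfect recall}

\begin{theorem}[Kuhn's theorem for any set of agents]\label{th:main}
In a playable and measurable W-game, let $p$ be a player with Borel action spaces
and perfect recall. For every mixed strategy $m^p$ and every environment, there
is a behavioral strategy equivalent to $m^p$ in this environment.
\end{theorem}

By Proposition~\ref{pr:compare}, this contains the main theorem of~\cite{HDC}
and removes four of its hypotheses: that $\bA^p$ is finite; that each $\cI_a$,
$a\in\bA^p$, is generated by a mapping into a Borel space (equivalently, is
countably generated); that $\Omega$ is a Borel space; and that the game is
partially measurable with respect to~$p$.

In the theorems of Kuhn and Aumann, unlike that of~\cite{HDC}, the behavioral
strategy is chosen before the environment. We recover this order of quantifiers.

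\begin{theorem}[Uniform version]\label{th:uniform}
Under the assumptions of Theorem~\ref{th:main}, suppose that for each $a\in A$
\begin{enumerate}
\item[\rm(a)] the set $\Pred(a)$ is countable;
\item[\rm(b)] $\sup_{h\in\bH}\rho_a(h)<\omega_1$.
\end{enumerate}
Then, for every mixed strategy $m^p$, there is one behavioral strategy that is
equivalent to $m^p$ in every environment.

Condition {\rm(a)} holds if $\cI_a$ is countably generated. Condition {\rm(b)}
follows from {\rm(a)} if all ranks are finite, or if $\prec_h$ does not depend
on~$h$, or if $\Omega$ and the action spaces of all players are Borel spaces.
\end{theorem}

This covers every finite $\bA^p$, as in~\cite{HDC}, and a sequence of moves in a
fixed order, as in~\cite{Aumann}. It also covers moves that come after infinitely
many others, as in long cheap talk~\cite{AumannHart}, even when the order and its
order type are determined during play.

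Condition (a) cannot be removed. For an ordinal $\gamma\geq1$, let
$\Gamma_\gamma$ be the one-player game in which $(\Omega,\cF)=([0,1],\cB)$, the
agents are the ordinals $\alpha<\gamma$, $\bU_\alpha=\{0,1\}$, and $\cI_\alpha$
is generated by $h_\emptyset$ and the $h_\delta$, $\delta<\alpha$.

\begin{proposition}\label{pr:sharp}
Every $\Gamma_\gamma$ satisfies the assumptions of Theorem~\ref{th:main}. It
satisfies the conclusion of Theorem~\ref{th:uniform} if and only if
$\gamma\leq\omega_1$.
\end{proposition}

More exactly, this shows that (a) cannot be removed from the fixed-order case of
Theorem~\ref{th:uniform}, where it is the only condition. In
$\Gamma_{\omega_1+1}$ the last agent violates both (a) and~(b).

\subsubsection{Necessity of perfect recall}

\begin{theorem}[Characterization of perfect recall]\label{th:converse}
Consider a playable and measurable W-game in which $\Omega$ and all action spaces
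are Borel spaces. Let $p$ be a player whose agents have countably generated
information fields. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] Player $p$ has perfect recall.
\item[\rm(ii)] For every mixed strategy of $p$, some behavioral strategy is
equivalent to it in every environment.
\end{enumerate}
If there are finitely many players, they are also equivalent to:
\begin{enumerate}
\item[\rm(iii)] For every mixed strategy of $p$ and every environment, some
behavioral strategy is equivalent to it in this environment.
\end{enumerate}
\end{theorem}

The converse in~\cite{Schwarz} starts from a fixed order of moves, and the one
in~\cite{HDC} starts from a causal ordering of finitely many agents. Both obtain
recall in a pointwise form, like~\eqref{eq:pointwise}, and \cite{HDC} points out
the difficulty of reaching the inclusion of $\sigma$-fields.
Theorem~\ref{th:converse} assumes no order, allows any set of agents, and reaches
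this inclusion. It does assume Borel spaces, which the converse in~\cite{HDC}
does not.

Finiteness of $P$ matters in (iii). Let $\Omega$ be a singleton, and let
opponents $1,2,\dots$ each choose a bit $h_n$ with no information. Let $p$ have
two agents with two actions each: $a$ observes only $\limsup_n h_n$, and $b$
observes only $h_a$. Neither agent recalls the other, so (i) fails. In any
environment the bits $h_n$ are independent, so the signal of $a$ is almost surely
constant by the zero--one law. The pair $(h_a,h_b)$ is then independent of the
bits, and its law can be produced by a behavioral strategy. So (iii) holds.

\section{Proofs of the main results}\label{sec:proofs}

Theorem~\ref{th:main} is proved in \S\ref{ss:proofmain},
Theorem~\ref{th:uniform} and Proposition~\ref{pr:sharp} in
\S\ref{ss:proofuniform}, and Theorem~\ref{th:converse} in
\S\ref{ss:proofconverse}. ``Conditional law'' means regular conditional
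distribution. Besides L\'evy's upward martingale theorem, we use the following
classical facts.

\begin{enumerate}
\item[(F1)] A set in the $\sigma$-field generated by a family belongs to the
$\sigma$-field generated by a countable subfamily. In particular, a measurable
mapping from a product space to a Borel space depends on countably many
coordinates.
\item[(F2)] \cite[Theorem~6.4]{Kallenberg} Let $K$ be a conditional law, given a
$\sigma$-field $\cK$, of a random element $x$ of $(\bX,\cX)$. If $\Phi$ is bounded
and $\cX\otimes\cK$-measurable, then
$\EE[\Phi(x,\cdot)\mid\cK]=\int\Phi(x',\cdot)\,K(dx')$ almost surely.
\item[(F3)] \cite[Proposition~2.1]{Ruschendorf} Let $u$ be a real random variable
with law $\mu$, and let $\xi$ be independent of $u$ and uniform on $[0,1]$. Then
$v=\mu((-\infty,u))+\xi\mu(\{u\})$ is uniform, and
$u=\inf\{t\mid\mu((-\infty,t])\geq v\}$ almost surely.
\item[(F4)] \cite[Theorem~31.1]{Kechris} A well-founded Borel relation on a Borel
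space has countable rank.
\item[(F5)] (Blackwell~\cite{Blackwell}; see \cite[14.16]{Kechris}) Let $\cI$ be a
countably generated sub-$\sigma$-field of a Borel space. A Borel set that is a
union of atoms of $\cI$ belongs to $\cI$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:proofmain}

There are three lemmata.
\begin{enumerate}
\item Lemma~\ref{le:coupling} is the coupling. It reduces the theorem to finding,
for each agent, a kernel that uses only his information and is still the
conditional law of his action when Nature and the opponents' randomization are
revealed.
\item Lemma~\ref{le:kernels} constructs such kernels inside a self-contained
countable part of the game.
\item Lemma~\ref{le:closure} shows that there are enough such parts.
\end{enumerate}

By the Borel isomorphism theorem, we may assume that each $\bU_a$, $a\in A$, is a
compact subset of $[0,1]$ of Lebesgue measure zero: a finite set, a convergent
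sequence with its limit, or the Cantor set. We fix a point $o_a\in\bU_a$.

Given $m^p=(m_a)_{a\in\bA^p}$ and an environment, we work on
$\Omega\times\prod_q\bW^q$ with the probability
$\PP=\nu\otimes\bigotimes_q\ell^q$. We write its points as $(e,w)$, with
$e=(\omega,w^{-p})$ and $w\in\bW^p$, so that $e$ and $w$ are independent. We set
$T=T_{(m^p,m^{-p})}$, and $T_a$ denotes the action of $a$ in~$T$. For a
sub-$\sigma$-field $\cG\subset\cH$, let
\[
\ov{\cG}=\sigma(e)\vee T^{-1}(\cG).
\]

\begin{lemma}[Coupling]\label{le:coupling}
For each $a\in A$, let $\beta_a$ be an $\cI_a$-measurable stochastic kernel from
$\bH$ to $\bU_a$. There is a behavioral strategy $m'^p$, depending only on these
kernels, which is equivalent to $m^p$ in every environment such that
\begin{equation}\label{eq:condlaw}
\beta_a(T)\text{ is a conditional law of $T_a$ given }\ov{\cI_a},
\quad\text{for every }a\in A.
\end{equation}
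\end{lemma}

The proof adapts the transform of Rosenblatt~\cite{Rosenblatt}, in the randomized
form (F3), to a family with a random order.

\begin{proof}
\emph{The strategy.} For $a\in A$ and $v\in[0,1]$, let
\[
m'_a(v,h)=
\begin{cases}
v&\text{if }v\in\bU_a,\\
\min\{u\in\bU_a\mid\beta_a(h)([0,u])\geq v\}&\text{otherwise.}
\end{cases}
\]
The minimum exists by compactness and right continuity. For $t\geq\min\bU_a$, it
is at most $t$ exactly when $\beta_a(h)([0,t])\geq v$. Hence $m'_a$ is
$\cB\otimes\cI_a$-measurable. Taking $v=w_a$, and constants for the agents of
$\bA^p\setminus A$, we get a behavioral strategy $m'^p$.

For $h\in\bH$, $u\in\bU_a$ and $\xi\in[0,1]$, put
$v=\beta_a(h)([0,u))+\xi\,\beta_a(h)(\{u\})$ and
\[
\varphi_a(h,u,\xi)=
\begin{cases}
v&\text{if }m'_a(v,h)=u,\\
u&\text{otherwise.}
\end{cases}
\]
The function $\varphi_a$ is $\cI_a\otimes\cU_a\otimes\cB$-measurable. Since
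$m'_a(u,h)=u$, we have
\begin{equation}\label{eq:inverse}
m'_a\bigl(\varphi_a(h,u,\xi),h\bigr)=u\qquad\text{for all }h,u,\xi .
\end{equation}
There is no exceptional set in~\eqref{eq:inverse}, which is what allows $A$ to be
uncountable. Now fix $h$, and draw $u$ from $\beta_a(h)$ and $\xi$ uniformly,
independently. By (F3), $v$ is uniform, so it almost surely avoids $\bU_a$, and
$m'_a(v,h)=u$ almost surely. Thus $\varphi_a(h,u,\xi)$ is uniform.

\emph{The new random numbers.} Take an environment satisfying~\eqref{eq:condlaw}.
Enlarge the probability space with independent uniform variables
$(\xi_a)_{a\in\bA^p}$, independent of $(e,w)$. Set
\[
V_a=\varphi_a(T,T_a,\xi_a)\quad(a\in A),\qquad
V_a=\xi_a\quad(a\in\bA^p\setminus A).
\]
We claim that $(e,V)$ has the same law as $(e,w)$.

For $b\in A$, let $\cK_b=\ov{\cI_b}\vee\sigma(\xi_a,\ a\neq b)$.
By~\eqref{eq:condlaw}, the conditional law of $(T_b,\xi_b)$ given $\cK_b$ is the
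product of $\beta_b(T)$ and Lebesgue measure. As $\varphi_b$ is
$\cI_b\otimes\cU_b\otimes\cB$-measurable, (F2) shows that $V_b$ is uniform
conditionally on $\cK_b$.

Let $F\subset A$ be finite and nonempty, let $g$ be a bounded measurable function
of $e$, and let $f_a$, $a\in F$, be bounded Borel functions with
$\int_0^1f_a=0$. Exactly one agent of $F$ is last for the order $\prec_T$, so
\[
g(e)\prod_{a\in F}f_a(V_a)
=\sum_{b\in F}f_b(V_b)\Bigl[g(e)\prod_{a\in F\setminus\{b\}}
\one_{\bH_{a\prec b}}(T)f_a(V_a)\Bigr].
\]
The function $(h,\xi)\mapsto f_a(\varphi_a(h,h_a,\xi))$ is
$\cC_a\otimes\cB$-measurable. By~\eqref{eq:recall}, its product with
$\one_{\bH_{a\prec b}}(h)$ is $\cI_b\otimes\cB$-measurable. The bracket is
therefore $\cK_b$-measurable, and every term of the sum has expectation zero.
Writing arbitrary bounded Borel functions $f_a$ as constants plus centered
functions, and expanding, we get
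\[
\EE\Bigl[g(e)\prod_{a\in F}f_a(V_a)\Bigr]=\EE[g(e)]\prod_{a\in F}\int_0^1f_a .
\]
The variables $V_a$ with $a\notin A$ are independent uniform variables,
independent of $(e,V_A)$. The claim follows.

\emph{Conclusion.} By~\eqref{eq:inverse}, at every sample point,
$m'_a(V_a,T)=T_a$ for all $a\in\bA^p$. The configuration $T$ is also consistent
with the opponents' pure strategies $m^{-p}(w^{-p},\cdot)$. Uniqueness of the
solution gives
\[
T=T_{(m'^p,m^{-p})}(e,V)\qquad\text{everywhere.}
\]
The left side has law $\QQ^\nu_{(m^p,m^{-p})}$. By the claim, the right side has
law $\QQ^\nu_{(m'^p,m^{-p})}$.
\end{proof}

It remains to find kernels satisfying~\eqref{eq:condlaw}. For
$u\in\prod_{a\in A}\bU_a$, let $\widehat S(e,u)$ be the solution when Nature and
the opponents follow $e$ and the agents of $A$ play the constants~$u$. By
uniqueness,
\[
T=\widehat S(e,T_A).
\]
The mapping $\widehat S$ is measurable. Indeed, let $n^p$ be the strategy in
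which $a\in A$ plays $w_a$ if $w_a\in\bU_a$, and $o_a$ otherwise. Then
$\widehat S(e,u)=T_{(n^p,m^{-p})}(e,w)$, where $w_A=u$ and the other coordinates
of $w$ are zero. Note also that Lemma~\ref{le:conflict} applies to any two
distinct configurations $\widehat S(e,u)$ and $\widehat S(e,u')$.

\begin{definition}
A \emph{subsystem} for $m^p$ is a countable set $B\subset A$, together with
$\sigma$-fields $\cJ_b\subset\cI_b$ for $b\in B$, such that
\begin{enumerate}
\item[(S1)] $m_b$ is $\cW^p\otimes\cJ_b$-measurable for $b\in B$;
\item[(S2)] $\bH_{b\prec c}\cap C\in\cJ_c$ for distinct $b,c\in B$ and
$C\in\cU_b\vee\cJ_b$.
\end{enumerate}
It is \emph{closed} in a given environment if
\begin{enumerate}
\item[(S3)] $\one_G(\widehat S(e,u))$ depends only on $(e,u_B)$, for $b\in B$ and
$G\in\cJ_b$.
\end{enumerate}
We denote by $\rho^B_b(h)$ the order type of $\{c\in B\mid c\prec_h b\}$.
\end{definition}

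In the next lemma we condition the player's randomization on her successive
actions. This is the idea of~\cite{Aumann}, carried here through the countable
ordinals and along an order that depends on the configuration.

\begin{lemma}[Candidate kernels]\label{le:kernels}
Given $m^p$ and a subsystem, there are $\cJ_b$-measurable stochastic kernels
$\beta_b^\eta$ from $\bH$ to $\bU_b$, for $b\in B$ and $\eta<\omega_1$, which do
not depend on the environment and have the following property. In any
environment in which the subsystem is closed:
\begin{enumerate}
\item[\rm(1)] if $\rho_b^B(T)<\eta$ almost surely, then $\beta^\eta_b(T)$ is a
conditional law of $T_b$ given $\ov{\cJ_b}$;
\item[\rm(2)] there is $\eta<\omega_1$ such that $\rho_b^B(T)<\eta$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
All ordinals in this proof are countable.

\emph{Step 1: the first $\alpha$ moves.} We have
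\[
\{\rho^B_b\leq\alpha\}=\bigcap_{c\in B\setminus\{b\}}
\Bigl(\bH_{b\prec c}\cup\bigl(\bH_{c\prec b}\cap\{\rho^B_c<\alpha\}\bigr)\Bigr).
\]
By (S2) and induction on $\alpha$, this set belongs to $\cJ_b$. Hence so does
$R_{b,\alpha}=\{\rho_b^B=\alpha\}$. For fixed $\alpha$, the sets $R_{b,\alpha}$,
$b\in B$, are disjoint. Define
\begin{align*}
\cG_\alpha&=\sigma\bigl(R_{b,\delta}\cap C\ :\ b\in B,\ \delta<\alpha,\
C\in\cU_b\vee\cJ_b\bigr),\\
\cG_\alpha^+&=\cG_\alpha\vee\sigma\bigl(R_{b,\alpha}\cap G\ :\ b\in B,\
G\in\cJ_b\bigr),\\
Y_\alpha(h)&=\sum_{b\in B}\one_{R_{b,\alpha}}(h)\,h_b .
\end{align*}
Then $\cG_0$ is trivial, $\cG_{\alpha+1}=\cG_\alpha^+\vee\sigma(Y_\alpha)$, and
$\cG_\alpha=\bigvee_{\delta<\alpha}\cG_\delta$ at limit ordinals. Moreover,
\begin{equation}\label{eq:trace}
\cG_\alpha^+\text{ and }\cJ_b\text{ both contain }R_{b,\alpha}
\text{ and have the same trace on it.}
\end{equation}
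To see this, take $\delta<\alpha$ and $C\in\cU_c\vee\cJ_c$. The set
$R_{b,\alpha}\cap R_{c,\delta}\cap C$ is empty if $c=b$. Otherwise it equals
$R_{b,\alpha}\cap\bH_{c\prec b}\cap(R_{c,\delta}\cap C)$, which is in $\cJ_b$ by
(S2). The traces of the other generators of $\cG^+_\alpha$ are exactly the sets
$R_{b,\alpha}\cap G$, $G\in\cJ_b$.

\emph{Step 2: given $e$, the next agent learns nothing new.} We show that, when
the subsystem is closed,
\begin{equation}\label{eq:nonew}
\ov{\cG_\alpha^+}=\ov{\cG_\alpha}.
\end{equation}
Let $t_\alpha(h)\in\prod_{a\in A}\bU_a$ have coordinate $h_a$ if $a\in B$ and
$\rho^B_a(h)<\alpha$, and $o_a$ otherwise. The mapping $t_\alpha$ is
$\cG_\alpha$-measurable, so $h'=\widehat S(e,t_\alpha(T))$ is
$\ov{\cG_\alpha}$-measurable. It is thus enough to check that, at each sample
point, no set $R_{b,\alpha}\cap G$ with $G\in\cJ_b$ separates $T$ from $h'$.

Let $h=\widehat S(e,(T_B,o_{A\setminus B}))$. By (S3), $h$ and $T$ lie in the
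same sets of every $\cJ_b$. In particular they have the same ranks in $B$, and we
may compare $h'$ with $h$ instead of $T$. Suppose $h\neq h'$, and let $c$ be a
conflict given by Lemma~\ref{le:conflict}. As $h_c\neq h'_c$, we have $c\in B$
and $\rho^B_c(h)\geq\alpha$. So some $d\in B$ has $\rho^B_d(h)=\alpha$, and
either $d=c$ or $d\prec_h c$. By~\eqref{eq:pointwise}, $h\sim_d h'$. Therefore no
set $R_{d,\alpha}\cap G$ with $G\in\cJ_d$ separates $h$ from $h'$. Both lie in
$R_{d,\alpha}$, so neither lies in $R_{b,\alpha}$ for $b\neq d$. This
proves~\eqref{eq:nonew}.

\emph{Step 3: the construction.} This step does not involve the environment. By
(F1), there is a countable $D\subset\bA^p$ such that the $m_b$, $b\in B$, depend
on $w$ only through $x=w_D$. We write $m_b(x,h)$. Let $(\bX,\cX)$ be the compact
space $[0,1]^D$ with its Borel field, and let $\ell_D$ be the law of~$x$. The
function
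\[
f_\alpha(x,h)=\sum_{b\in B}\one_{R_{b,\alpha}}(h)\,m_b(x,h)
\]
is $\cX\otimes\cG_\alpha^+$-measurable by (S1).

The probabilities on $\bX$ form a compact metrizable space for weak convergence.
For a sequence in this space, let $\Lim$ denote its limit if there is one, and
$\ell_D$ otherwise. This is a Borel operation. Let $I_n(y)$ be the interval
$[j2^{-n},(j+1)2^{-n})$, with $j$ an integer, that contains $y$. We define
$\cG_\alpha$-measurable kernels $K_\alpha$ from $\bH$ to $\bX$ by recursion.
\begin{itemize}
\item $K_0(h)=\ell_D$.
\item $K_{\alpha+1}(h)=\Lim_nK_{\alpha,n}(h)$. Here $K_{\alpha,n}(h)$ is
$K_\alpha(h)$ conditioned on the set
\[
\{x'\in\bX\mid f_\alpha(x',h)\in I_n(Y_\alpha(h))\},
\]
or $\ell_D$ if this set is null for $K_\alpha(h)$.
\item If $\alpha$ is a limit, $K_\alpha(h)=\Lim_nK_{\alpha_n}(h)$ for a fixed
sequence $\alpha_n<\alpha$ increasing to $\alpha$.
\end{itemize}
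Finally, let
\[
\beta_b^\eta(h)=
\begin{cases}
K_\alpha(h)\circ m_b(\cdot,h)^{-1}&\text{if }h\in R_{b,\alpha}
\text{ with }\alpha<\eta,\\
\text{the Dirac mass at }o_b&\text{if }\rho^B_b(h)\geq\eta .
\end{cases}
\]
There are countably many cases, so this kernel is $\cJ_b$-measurable by (S1)
and~\eqref{eq:trace}.

\emph{Step 4: identification.} Fix an environment in which the subsystem is
closed. We prove by induction that $K_\alpha(T)$ is a conditional law of $x$
given $\ov{\cG_\alpha}$. For $\alpha=0$, this is the independence of $x$ and $e$.
At a limit, apply L\'evy's theorem to $g(x)$, for $g$ in a countable dense subset
of $C(\bX)$. It shows that $K_{\alpha_n}(T)$ converges weakly, almost surely, to
the conditional law given $\bigvee_n\ov{\cG_{\alpha_n}}=\ov{\cG_\alpha}$.

For the successor step, note that $Y_\alpha(T)=f_\alpha(x,T)$, and that
$f_\alpha(\cdot,T)$ is $\cX\otimes\ov{\cG_\alpha}$-measurable
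by~\eqref{eq:nonew}. For an interval $I$ and $g\in C(\bX)$, (F2) gives
\[
\EE\bigl[g(x)\one_I(Y_\alpha(T))\bigm|\ov{\cG_\alpha}\bigr]
=\int g(x')\,\one_I(f_\alpha(x',T))\,K_\alpha(T)(dx').
\]
By Bayes' formula for a finite partition, $K_{\alpha,n}(T)$ is a conditional law
of $x$ given $\ov{\cG_\alpha}\vee\sigma(I_n(Y_\alpha(T)))$. These fields
increase with $n$. They generate $\ov{\cG_\alpha}\vee\sigma(Y_\alpha(T))$, which
is $\ov{\cG_{\alpha+1}}$ by~\eqref{eq:nonew}. L\'evy's theorem completes the
induction.

By \eqref{eq:trace} and \eqref{eq:nonew}, the event $\{T\in R_{b,\alpha}\}$
belongs to $\ov{\cG_\alpha}$ and to $\ov{\cJ_b}$, and these fields have the same
trace on it. On this event, $K_\alpha(T)$ is therefore also the conditional law
of $x$ given $\ov{\cJ_b}$. Since $T_b=m_b(x,T)$, assertion (1) follows from (S1)
and (F2).

For (2), observe that for each $c\in B$ the events $\{T\in R_{c,\alpha}\}$,
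$\alpha<\omega_1$, are disjoint, so only countably many have positive
probability. Hence some $\eta<\omega_1$ satisfies $\PP(T\in R_{c,\eta})=0$ for
all $c\in B$. The ranks at a configuration form an initial segment of the
ordinals, so almost surely they are all smaller than $\eta$.
\end{proof}

\begin{lemma}[Countable closure]\label{le:closure}
Fix $m^p$, an environment, an agent $a\in A$ and a countably generated
$\cJ\subset\cI_a$. There is a closed subsystem with $a\in B$ and
$\cJ\subset\cJ_a$.
\end{lemma}

\begin{proof}
Start from $B^0=\{a\}$ and $\cJ^0_a=\cJ$. Suppose that a countable set $B^n$ and
countably generated fields $\cJ^n_b\subset\cI_b$, $b\in B^n$, are given. As
$\widehat S$ is measurable, (F1) gives a countable $B^{n+1}$, with
$B^n\subset B^{n+1}\subset A$, such that $\one_G(\widehat S(e,u))$ depends only
on $(e,u_{B^{n+1}})$ for all $b\in B^n$ and $G\in\cJ_b^n$. For $c\in B^{n+1}$,
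choose a countably generated $\cJ_c^{n+1}\subset\cI_c$ such that
\begin{itemize}
\item $\cJ_c^{n+1}\supset\cJ_c^n$ if $c\in B^n$;
\item $m_c$ is $\cW^p\otimes\cJ_c^{n+1}$-measurable;
\item $\bH_{b\prec c}\cap C\in\cJ_c^{n+1}$ for all $b\in B^n\setminus\{c\}$ and
$C\in\cU_b\vee\cJ^n_b$.
\end{itemize}
The second requirement can be met by (F1). For the third, it is enough to treat
$C=\bH$ and countably many generators $C$, and the resulting sets are in $\cI_c$
by~\eqref{eq:recall}.

Put $B=\bigcup_nB^n$ and $\cJ_b=\bigvee_n\cJ^n_b$, where $n$ ranges over the
indices with $b\in B^n$. Then (S1) holds. The sets $C$ that satisfy (S2) form a
$\sigma$-field, and so do the sets $G$ that satisfy (S3). These two conditions
therefore pass from the fields $\cJ_b^n$ to $\cJ_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $m^p$, the environment and $a\in A$. Choose versions of
$\PP(T_a\leq t\mid\ov{\cI_a})$ for rational $t$. By (F1), they are all
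$\ov{\cJ}$-measurable for some countably generated $\cJ\subset\cI_a$. Take the
closed subsystem of Lemma~\ref{le:closure}, take $\eta$ as in
Lemma~\ref{le:kernels}(2), and put $\beta_a=\beta_a^\eta$. Since
$\cJ\subset\cJ_a\subset\cI_a$, the tower property and Lemma~\ref{le:kernels}(1)
give, for rational $t\in[0,1]$,
\[
\PP(T_a\leq t\mid\ov{\cI_a})=\PP(T_a\leq t\mid\ov{\cJ_a})=\beta_a(T)([0,t])
\qquad\text{almost surely.}
\]
The kernels so obtained for the various $a\in A$ satisfy~\eqref{eq:condlaw}, and
Lemma~\ref{le:coupling} applies.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:uniform} and Proposition~\ref{pr:sharp}}
\label{ss:proofuniform}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
Fix $a\in A$. Let $B$ be the smallest set that contains $a$ and contains
$\Pred(b)$ whenever it contains $b$. It is countable by (a). With $\cJ_b=\cI_b$,
it is a subsystem, and $\rho_a^B=\rho_a$.

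This subsystem is closed in every environment. Indeed, let $h=\widehat S(e,u)$
and $h'=\widehat S(e,u')$ be distinct, with $u_B=u'_B$. Lemma~\ref{le:conflict}
gives a conflict $c\in A\setminus B$. For $b\in B$ we have $c\notin\Pred(b)$,
hence $b\prec_h c$, hence $h\sim_b h'$ by~\eqref{eq:pointwise}. This is (S3).

By (b), we can choose a countable $\eta>\sup_h\rho_a(h)$. The kernel
$\beta_a=\beta^\eta_a$ of Lemma~\ref{le:kernels} does not depend on the
environment. Doing this for each $a$, we get kernels that
satisfy~\eqref{eq:condlaw} in every environment, and Lemma~\ref{le:coupling}
gives the behavioral strategy.

We turn to the sufficient conditions. If $\cI_a$ is countably generated, its sets
depend on a fixed countable set of coordinates. If $b\prec_h a$, then
by~\eqref{eq:pointwise} a change of $h_b$ is detected by $\cI_a$, so $b$ is one
of these coordinates. This gives (a).

Assume (a). Then (b) is immediate if the ranks are finite or do not depend
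on~$h$. Suppose that $\Omega$ and all action spaces are Borel, and let
$B'=\Pred(a)\cup\{a\}$. The sets $\bH_{b\prec c}$ with $b,c\in B'$ depend on
countably many coordinates, whose product is a Borel space $\bH'$. On
$\bH'\times B'$, put $(h,b)$ below $(h',c)$ when $h=h'$ and $b\prec_h c$. This
relation is Borel, and it is well-founded by Proposition~\ref{pr:wellorder}. The
rank of $(h,a)$ is $\rho_a(h)$, so (F4) gives (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
In $\Gamma_\gamma$, transfinite recursion determines the actions uniquely, and
shows that each is a measurable function of $(\omega,w)$. Perfect recall holds
with the order of the ordinals. If $\gamma\leq\omega_1$, conditions (a) and (b)
hold and Theorem~\ref{th:uniform} applies.

Let $\gamma>\omega_1$. Choose distinct points $t_\alpha\in[0,1]$ for
$\alpha<\omega_1$, and let $\theta(w)=\one_{[0,1/2]}(w_0)$. Consider the mixed
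strategy
\[
m_\alpha(w,h)=\theta(w)\,\one_{\{t_\alpha\}}(h_\emptyset)\quad(\alpha<\omega_1),
\qquad m_{\omega_1}(w,h)=\theta(w),
\]
in which later agents play $0$. Let $m'$ be any behavioral strategy. By (F1),
$m'_{\omega_1}$ depends only on $w_{\omega_1}$, $h_\emptyset$ and $h_D$, for some
countable $D\subset\omega_1$. Pick $\alpha\in\omega_1\setminus D$, and let $\nu$
be the Dirac mass at $t_\alpha$.

Under $m$, almost surely $h_D=0$ and $h_\alpha=h_{\omega_1}$, and this common
value is a fair coin. Suppose the same holds under $m'$. Then $h_{\omega_1}$ is
almost surely a function of $w_{\omega_1}$ alone, while $h_\alpha$ is a function
of $(w_\delta)_{\delta\leq\alpha}$. The two fair coins would be both equal and
independent, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{th:converse}}\label{ss:proofconverse}

Theorem~\ref{th:uniform} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)
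is trivial. For the converse we test the player, as in~\cite{HDC}, with mixtures
of finitely many pure strategies. Lemma~\ref{le:order} uses these tests to
construct the order, and Lemma~\ref{le:remember} to show that the later agent
recalls the earlier one. Blackwell's theorem then supplies measurability.

Let $y(h)=(h_\emptyset,h_{\bA\setminus\bA^p})$. Each value $y$ of this mapping
defines a deterministic environment, in which Nature and the other players play
the corresponding constants. In this subsection $m$ and $m'$ denote strategies of
$p$, and $\QQ^y_m$ is the law of the outcome of $m$ against $y$. We use the
following property.
\begin{enumerate}
\item[(K)] For every mixed $m$ and all $y,y'$, there is a behavioral $m'$ with
$\QQ^y_{m'}=\QQ^y_m$ and $\QQ^{y'}_{m'}=\QQ^{y'}_m$.
\end{enumerate}
Clearly (ii) implies (K). So does (iii) when $P$ is finite. Indeed, let Nature
and each opponent choose, by independent fair coins, between their parts of $y$
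and of $y'$. In this environment the outcome of any $m$ has law
$\sum_z\pi_z\QQ^z_m$. The sum is finite, the weights do not depend on $m$, and
$\pi_y,\pi_{y'}>0$. Since the $\sigma$-fields separate points, the terms are
carried by disjoint measurable sets that do not depend on $m$. Equality of two
such sums therefore gives equality term by term.

Assume (K) from now on, and fix distinct $a,b\in A$. Using (F1) repeatedly,
choose a countable $B\subset A$ that contains $a$ and $b$, such that no set of
any $\cI_c$, $c\in B$, depends on the coordinates in $A\setminus B$. Then
\begin{equation}\label{eq:Bconflict}
y(h)=y(h')\text{ and }h_B\neq h'_B\quad\Longrightarrow\quad
B\text{ contains a conflict between $h$ and $h'$.}
\end{equation}
To see this, replace $h'_{A\setminus B}$ by $h_{A\setminus B}$ and apply
Lemma~\ref{le:conflict}. Next, we have
\begin{equation}\label{eq:weight}
r_m(h):=\ell^p\{w\mid m_c(w,h)=h_c\text{ for all }c\in B\}
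=\QQ_m^{y(h)}\{g\in\bH\mid g_B=h_B\}.
\end{equation}
Indeed, let $g$ be the outcome of $m(w,\cdot)$ against $y(h)$. If $g_B=h_B$, then
for $c\in B$ we have $g\sim_c h$, so $m_c(w,h)=h_c$. Conversely, if these
equalities hold, then $B$ contains no conflict between $g$ and $h$, and $g_B=h_B$
by~\eqref{eq:Bconflict}. For a behavioral $m'$, independence gives
\begin{equation}\label{eq:product}
r_{m'}(h)=\prod_{c\in B}s_c(h),\qquad\text{where }\
s_c(h)=\ell^p\{w\mid m'_c(w_c,h)=h_c\}.
\end{equation}

\begin{lemma}[Construction of the order]\label{le:order}
Between any two configurations there is at most one conflict in $B$. Moreover,
$\bH$ is the disjoint union of two sets $\bH_{a\prec b},\bH_{b\prec a}\in\cH$
with the following property, and with the same property for $a$ and $b$
exchanged: if $k\neq h$ differs from $h$ only in the action of $b$, then
\begin{equation}\label{eq:order}
h\in\bH_{a\prec b}\iff k\sim_a h .
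\end{equation}
Membership in these two sets does not depend on the actions of $a$ and $b$.
\end{lemma}

\begin{proof}
Given $h$ and $h'$, let $m$ choose by a fair coin between the constant profiles
$h_{\bA^p}$ and $h'_{\bA^p}$. Take $m'$ from (K), for $y(h)$ and $y(h')$. By
\eqref{eq:weight} and \eqref{eq:product},
\[
\tfrac14\leq r_m(h)\,r_m(h')=\prod_{c\in B}s_c(h)\,s_c(h').
\]
If $c$ is a conflict, then $s_c(h)+s_c(h')\leq1$, so its factor is at most
$\frac14$. Hence $B$ contains at most one conflict.

Write $h[u,v]$ for $h$ with the actions of $a$ and $b$ replaced by $u$ and $v$.
Let $u\neq u'$ and $v\neq v'$. By the first part and~\eqref{eq:Bconflict},
exactly one of $a,b$ is a conflict between $h[u,v]$ and $h[u',v']$. By absence of
self-information, this says that exactly one of the statements
\[
h[h_a,v]\sim_a h[h_a,v'],\qquad\qquad h[u,h_b]\sim_b h[u',h_b]
\]
is true. The first does not involve $(u,u')$ and the second does not involve
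$(v,v')$. So which one is true depends on neither pair, and it does not depend on
$(h_a,h_b)$ either. Let $\bH_{a\prec b}$ be the set of $h$ for which the first is
true, and $\bH_{b\prec a}$ the set for which the second is true. This
gives~\eqref{eq:order}. For fixed $v\neq v'$, the first statement can be tested
on countably many generators of $\cI_a$, so $\bH_{a\prec b}\in\cH$.
\end{proof}

\begin{lemma}[Recall of information]\label{le:remember}
If $h\in\bH_{a\prec b}$ and $h'\sim_b h$, then $h'\sim_a h$.
\end{lemma}

\begin{proof}
Suppose that $h'\not\sim_a h$. Changing $h_b$ keeps $h$ in $\bH_{a\prec b}$ and
in the same classes for $\sim_a$ and $\sim_b$, so we may assume $h_b=h'_b$. Let
$k\neq h$ differ from $h$ only in the action of $b$. Then $k\sim_a h$ and
$k\sim_b h\sim_b h'$.

Agent $b$ is a conflict between $k$ and $h$, and between $k$ and $h'$. By
Lemma~\ref{le:order}, he is the only one in $B$ in both cases. Between $h$ and
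$h'$ there is at most one conflict in $B$. If there is one, call it $c$; it is
neither $a$ nor $b$. Let $F=\{a,b,c\}$ if $c$ exists, and $F=\{a,b\}$ otherwise.
An agent $d\in B\setminus F$ is not a conflict between any two of $h,h',k$. As
the classes of $\sim_d$ belong to $\cI_d$, he has a pure strategy $\lambda_d$
consistent with all three.

Define a mixed strategy $m$ as follows. Agents outside $B$ play constants, and
each $d\in B\setminus F$ plays $\lambda_d$. Agent $c$, if he exists, chooses
between the constants $h_c$ and $h'_c$ by a fair coin. Agents $a$ and $b$ share
another fair coin, independent of the first.
\begin{itemize}
\item On heads, $a$ plays the constant $h_a$ and $b$ plays the constant $k_b$.
\item On tails, $b$ plays the constant $h_b$. Agent $a$ plays a fixed action other
than $h_a$ on the $\sim_a$-class of $h$, and plays $h'_a$ elsewhere.
\end{itemize}
By inspection,
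\[
r_m(k)>0,\qquad r_m(h')>0,\qquad r_m(h)=0 .
\]
Take $m'$ from (K), for $y(h)=y(k)$ and $y(h')$. By \eqref{eq:weight} and
\eqref{eq:product},
\[
s_a(h)=s_a(k)>0,\qquad s_b(h)=s_b(h')>0 .
\]

If $c$ exists, we also have $s_c(h)>0$. To see this, let $k'$ be the outcome of
$m$ against $y(h')$ when the shared coin shows tails and $c$ plays $h_c$. Then
$r_m(k')>0$, so $s_c(k')>0$. As $k'_c=h_c\neq h'_c$,
\eqref{eq:Bconflict} gives a conflict in $B$ between $k'$ and $h'$. Every agent
of $B\setminus\{c\}$ is using a pure strategy consistent with both, so the
conflict is $c$. Thus $k'\sim_c h'\sim_c h$, and $s_c(h)=s_c(k')>0$.

Now let $g(w)$ be the outcome of $m'(w,\cdot)$ against $y(h)$. The configurations
consistent with all the $\lambda_d$, $d\in B\setminus F$, form a measurable set.
It has probability one for $\QQ_m^{y(h)}$, so it contains $g(w)$ for almost
all~$w$. With probability $\prod_{i\in F}s_i(h)>0$, we have in addition
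$m'_i(w_i,h)=h_i$ for all $i\in F$. For such $w$, each agent of $B$ has a pure
strategy consistent with both $g(w)$ and $h$, so $g(w)_B=h_B$
by~\eqref{eq:Bconflict}. By~\eqref{eq:weight}, $r_m(h)=r_{m'}(h)>0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
It remains to check~\eqref{eq:recall} for the sets of Lemma~\ref{le:order}. Let
$h\in\bH_{a\prec b}$ and $h'\sim_b h$. For $v\in\bU_b$, let $h^v$ be $h'$ with the
action of $b$ replaced by $v$. Then $h^v\sim_b h$, so $h^v\sim_a h$ for every
$v$, by Lemma~\ref{le:remember}. In particular $h'\sim_a h$, and
$h'\in\bH_{a\prec b}$ by~\eqref{eq:order}. For $v\neq h_b$, agent $b$ is a
conflict between $h$ and $h^v$. So $a$ is not one, and $h'_a=h_a$. Consequently
no set of $\cC_a$ separates $h$ from $h'$.

We have shown that, for $C\in\cC_a$, the set $\bH_{a\prec b}\cap C\in\cH$ is a
union of classes of $\sim_b$. This set and the countably many generators of
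$\cI_b$ depend on countably many coordinates, whose product is a Borel space.
Applying (F5) in that space gives $\bH_{a\prec b}\cap C\in\cI_b$. The same holds
with $a$ and $b$ exchanged, and the pair $\{a,b\}$ was arbitrary. So $p$ has
perfect recall.
\end{proof}

\section{Discussion}

In a given environment, Kuhn's theorem for W-games holds with no restriction on
the number of agents or on their information fields. The size of the game matters
only when one behavioral strategy must serve in all environments, and for a fixed
order of moves the threshold is $\omega_1$. On Borel spaces with countably
generated information, Kuhn's property is the same thing as perfect recall. By
Proposition~\ref{pr:wellorder}, it then forces the agents who have a choice to be
well-ordered at every configuration, although the model starts with no notion of
time.

We do not know whether condition (b) of Theorem~\ref{th:uniform} can be dropped
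when the spaces of Nature and of the opponents are not Borel.

\begin{thebibliography}{99}

\bibitem{AFR} C.~Al\'os-Ferrer and K.~Ritzberger.
\emph{The Theory of Extensive Form Games}. Springer, 2016.

\bibitem{Aumann} R.~J. Aumann. Mixed and behavior strategies in infinite
extensive games. In \emph{Advances in Game Theory}, Annals of Mathematics
Studies~52, pages 627--650. Princeton University Press, 1964.

\bibitem{AumannHart} R.~J. Aumann and S.~Hart. Long cheap talk.
\emph{Econometrica}, 71:1619--1660, 2003.

\bibitem{Blackwell} D.~Blackwell. On a class of probability spaces. In
\emph{Proceedings of the Third Berkeley Symposium on Mathematical Statistics and
Probability}, volume~2, pages 1--6, 1956.

\bibitem{Dourdent} H.~Dourdent, A.~Leitherer, E.-C. Boghiu, K.~Simonov,
R.~Kunjwal, and A.~Ac\'in. What makes a causal loop consistent?
arXiv:2609.39735, 2026.

\bibitem{FooSchipper} K.~V. Foo and B.~C. Schipper. Kuhn's theorem for games of
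the extensive form with unawareness. arXiv:2503.03788, 2025.

\bibitem{HDC} B.~Heymann, M.~De~Lara, and J.-P. Chancelier. Kuhn's equivalence
theorem for games in product form. arXiv:2104.05249, 2021.

\bibitem{Kallenberg} O.~Kallenberg. \emph{Foundations of Modern Probability}.
Springer, second edition, 2002.

\bibitem{Kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{Kuhn} H.~W. Kuhn. Extensive games and the problem of information. In
\emph{Contributions to the Theory of Games}, volume~2, pages 193--216. Princeton
University Press, 1953.

\bibitem{MainRandour} J.~C.~A. Main and M.~Randour. Different strokes in
randomised strategies: revisiting Kuhn's theorem under finite-memory assumptions.
arXiv:2201.10825, 2022.

\bibitem{MSZ} J.-F. Mertens, S.~Sorin, and S.~Zamir. \emph{Repeated Games}.
Cambridge University Press, 2015.

\bibitem{Rapsch} E.~E. Rapsch. On the foundations of dynamic games and
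probability: decision making in stochastic extensive form. arXiv:2508.04752,
2025.

\bibitem{Rosenblatt} M.~Rosenblatt. Remarks on a multivariate transformation.
\emph{Annals of Mathematical Statistics}, 23:470--472, 1952.

\bibitem{Ruschendorf} L.~R\"uschendorf. On the distributional transform, Sklar's
theorem, and the empirical copula process. \emph{Journal of Statistical Planning
and Inference}, 139:3921--3927, 2009.

\bibitem{Schwarz} G.~Schwarz. Ways of randomizing and the problem of their
equivalence. \emph{Israel Journal of Mathematics}, 17:1--10, 1974.

\bibitem{ShmayaSolan} E.~Shmaya and E.~Solan. Equivalence between random stopping
times in continuous time. arXiv:1403.7886, 2014.

\bibitem{Witsenhausen} H.~S. Witsenhausen. On information structures, feedback
and causality. \emph{SIAM Journal on Control}, 9:149--160, 1971.

\end{thebibliography}

\end{document}
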